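# Deformations of determinantal schemes: a short proof of the Kleppe–Miró-Roig theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleppe and Miró-Roig proved an inductive criterion for every deformation of a determinantal scheme to come from a deformation of its matrix. It yields generically smooth components of the Hilbert scheme, together with a formula for their dimension. We give a short proof of the full theorem by differentiating the minors. The same argument removes the inductive and cohomological hypotheses in the conjectured range, and proves two of their conjectures.

## 1. Statements

Let $k$ be algebraically closed of characteristic $0$, and let $R=k[x_0,\dots,x_n]$. Fix integers $a_1\le\dots\le a_q$, $b_1\le\dots\le b_p$ and $1\le m<\min(p,q)$. Put $g=(p-m)(q-m)$. Let $\mathbb V$ be the vector space of $p\times q$ matrices whose $(i,j)$ entry is a form of degree $a_j-b_i$. For $\varphi\in\mathbb V$, write $I_s(\varphi)$ for the ideal of $s$-minors, and put
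$$I=I_{m+1}(\varphi),\qquad J=I_m(\varphi),\qquad A=R/I,$$
$$M_\varphi=\operatorname{coker}\Big(\varphi:\bigoplus_j A(-a_j)\to\bigoplus_i A(-b_i)\Big).$$

Call $\varphi$ *determinantal* if $\operatorname{ht}I=g$. The unit ideal has height $\infty$. Let $W\subset\operatorname{Hilb}(\mathbb P^n)$ be the locus of the points $[A]=[\operatorname{Proj}A]$ with $\varphi$ determinantal. We study the following property of $\varphi$.

> **(D)** Every graded deformation of the quotient $R\to A$ over a local Artinian $k$-algebra $T$ with residue field $k$ is defined by the $(m+1)$-minors of a lift $\varphi_T\in\mathbb V\otimes T$ of $\varphi$.

If $q\ge m+2$, let $\psi$ be $\varphi$ without its last column. Let $I',J',B,W'$ be the analogues of $I,J,A,W$ for $\psi$, so that $I'\subset I\subset J'\subset J$. There are natural maps
$$\operatorname{Hom}_R(I,A)_0\xrightarrow{\ \rho\ }\operatorname{Hom}_R(I',A)_0\xleftarrow{\ \pi\ }\operatorname{Hom}_R(I',B)_0 .$$
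Let $\gamma$ be $\rho$ followed by the connecting map to $\operatorname{Ext}^1_B(I'/I'^2,I/I')_0$. Thus $\gamma=0$ means exactly that $\operatorname{im}\rho\subset\operatorname{im}\pi$.

**Theorem A** (Kleppe–Miró-Roig). *Let $\varphi$ and $\psi$ be determinantal, with $\operatorname{ht}J'\ge g+2$. If $p>q$, assume also that $\operatorname{ht}J\ge g+3$. Suppose that $\gamma=0$ and that $\psi$ has (D). Then $\varphi$ has (D).*

*If moreover $\dim A\ge2$, then the Hilbert scheme is smooth at $[A]$, the closure $\overline W$ is a generically smooth irreducible component of it, and*
$$\dim W=\dim W'+\dim_k(M_\varphi)_{a_q}-\dim_k\operatorname{Hom}_R(I',I/I')_0 .$$

This contains the main theorem of [KM] in both its forms: Theorem 5.5 on deformations and Theorem 7.1 on the Hilbert scheme. The notation of [KM] is $p=t$, $q=t+c-1$, $m=t-r$. The hypothesis $\operatorname{depth}_{J'}B\ge r+2$ of Theorem 5.5 says that $\operatorname{ht}J'\ge g+2$. Its injectivity hypothesis says that $\pi$ is onto, which implies $\gamma=0$.

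Theorem 7.1 takes $\varphi$ general, with $a_1>b_p$ and $\dim A\ge2$ (and $\dim A\ge3$ if $p>q$). In this case evaluation at any point of $\mathbb P^n$ maps $\mathbb V$ onto $k^{p\times q}$. The usual incidence count then gives
$$\operatorname{ht}I_s(\varphi)=\min\{n+1,\ (p-s+1)(q-s+1)\},\tag{1}$$
and likewise for $\psi$. So our height conditions hold.

We also prove the following theorem, which has no hypothesis on $\psi$ or $\gamma$.

**Theorem B.** *Put $e=1$ if $p\ne q$, and $e=2$ if $p=q$. Let $\varphi$ be determinantal with $\dim A\ge2$.*

*(a) If $\operatorname{ht}J\ge g+e+2$, then $\varphi$ has (D), the Hilbert scheme is smooth at $[A]$, and $\overline W$ is a generically smooth irreducible component. By (1), this applies to general $\varphi$ whenever $a_1>b_p$, $g\ge2$ and $\dim A\ge e+2$.*

*(b) Suppose that $\dim A\ge e+1$, and that every $a_j-b_i$ is positive and smaller than the degree of every $(m+1)$-minor. Then*
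$$\dim W=\sum_{i,j}\dim R_{a_j-b_i}-\sum_{i,j}\dim R_{a_j-a_i}-\sum_{i,j}\dim R_{b_j-b_i}+1 .$$

Parts (a) and (b) prove Conjectures 7.11 and 6.19 of [KM], respectively.

### Previous work and what is new

Maximal minors were treated by Ellingsrud [El] in codimension two, and by Faenzi–Fania [FF] and Kleppe [Kl] in general, following earlier work of Kleppe, Miró-Roig and others. Submaximal minors of square matrices were treated in [KM09].

The only earlier proof of Theorem A that I know is the one in [KM]. It realises $A$ as the zero scheme of a section of a $B$-module. It derives the vanishing of three Ext groups from theorems of Bruns [Br], and uses this to deform the module, its dual, its bidual and the section. Flatness comes from Lascoux's syzygies, and the dimension formula comes from a study of the Hilbert flag scheme.

The proof below needs none of these steps. From a tangent vector we subtract a deformation of $\psi$, and what remains is a deformation of the last column (Lemma 3). The one depth estimate required is proved in Lemma 1. Theorem A is proved in §§2–4, and no result of [KM] is used. In §5 we prove Theorem B. In §6 we also recover the zero-section theorem [KM, Theorem 4.3], although we do not need it.

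The statement of Lemma 1 is due to Hochster–Eagon [HE] and Bruns [Br]. We prove it by the Kempf–Lascoux–Weyman method, used as in [We, Chs. 5–6] and [BLV]. Rigidity and the depth of the normal module for the *generic* matrix are known; see [Sv] and [BV, §15]. Transferring such facts to other matrices is an idea of Buchweitz; see [FZ, §3.7.2]. Theorem B(a) is in that spirit, but our proof does not use those results.

### Tools

Besides basic deformation theory, we use five standard facts.

**Bott's theorem** [We, Ch. 4]. Let $0\to\mathcal R\to\mathcal O^p\to\mathcal Q\to0$ be the tautological sequence on $G=\operatorname{Gr}(m,k^p)$. For weakly decreasing $\mu\in\mathbb Z^m$ and $\nu\in\mathbb Z^{p-m}$ with $\mu_m\ge\nu_1-1$, the bundle $S_\mu\mathcal R^*\otimes S_\nu\mathcal Q^*$ has no higher cohomology. (If $\mu_m\ge\nu_1$ the weight is dominant. If $\mu_m=\nu_1-1$ all cohomology vanishes.)

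**The fundamental theorems for $GL_m$** [BV, §7]. Let $u$ and $v$ be generic $p\times m$ and $m\times q$ matrices, with $h\in GL_m$ acting by $(uh^{-1},hv)$. Then $X\mapsto uv$ identifies $k[X]/I_{m+1}(X)$ with $k[u,v]^{GL_m}$.

**Duality** [We, Theorem 1.2.22]. Let $P$ be a polynomial ring over $k$. Let $Z\to\operatorname{Spec}P$ be proper, with $Z$ smooth of dimension $\dim P-g$. If a vector bundle $\mathcal F$ on $Z$ has no higher cohomology, then
$$\operatorname{Ext}_P^{g+i}(\Gamma(\mathcal F),P)\cong H^i(Z,\mathcal F^*\otimes\omega_Z).\tag{2}$$

**Acyclicity** (Peskine–Szpiro and Auslander–Buchsbaum; see [Ei, Chs. 19–20]). Let $F$ be a complex of finite free $R$-modules in degrees $0,\dots,\ell$. Suppose that its positive homology is supported in $V(\mathfrak a)$, where $\operatorname{ht}\mathfrak a\ge\ell$. Then $F$ is acyclic and $\operatorname{depth}_{\mathfrak a}H_0(F)\ge\operatorname{ht}\mathfrak a-\ell$.

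**Extension principle.** Let $L\to H$ be a map of finite $R$-modules that is bijective off $V(\mathfrak a)$. It is injective if $\operatorname{depth}_{\mathfrak a}L\ge1$. It is bijective if $\operatorname{depth}_{\mathfrak a}L\ge2$ and $\operatorname{depth}_{\mathfrak a}H\ge1$. Indeed, the kernel lies in $H^0_{\mathfrak a}(L)$, and in the second case the cokernel embeds in $H^1_{\mathfrak a}(L)=0$.

## 2. The generic matrix

Let $X$ be a $p\times q$ matrix of indeterminates, $P=k[X]$ and $S=P/I_{m+1}(X)$. Let $C\subset S^p$ and $C'\subset S^q$ be the modules spanned by the columns and by the rows of $X$. Put $M=S^p/C$. Off $V(I_m(X))$, both $C$ and $C'$ are locally direct summands of rank $m$.

**Lemma 1.** *The $P$-modules $S$, $C$ and $C'$ have projective dimension at most $g$. Hence $\operatorname{pd}M\le g+1$. If $p\le q$, then $\operatorname{pd}M\le g$.*

*Proof.* Transposition exchanges $C$ and $C'$, so we may assume $p\le q$. Let
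$$Z=\{(U,x)\in G\times k^{p\times q}:\operatorname{im}x\subset U\}.$$
This is the total space of $\mathcal R^{\oplus q}$ over $G$. It is smooth of dimension $pq-g$ and proper over $\operatorname{Spec}P$, and $\omega_Z=(\det\mathcal R^*)^{q-p}$. We use the same names for bundles on $G$ and their pullbacks to $Z$, and we write $\Gamma$ for sections over $Z$.

Call a bundle *good* if it is a direct sum of bundles $S_\mu\mathcal R^*\otimes S_\nu\mathcal Q^*$ with $\mu_m\ge\nu_1-1$. By Pieri's rule, goodness is preserved by tensoring with $\mathcal R^*$. It is therefore preserved by tensoring with any summand of a tensor power of $\mathcal R^*$, in particular with $\omega_Z$. Since
$$H^i(Z,\mathcal F)=H^i\big(G,\mathcal F\otimes\operatorname{Sym}(\mathcal R^{*\oplus q})\big),$$
Bott's theorem shows that good bundles have no higher cohomology on $Z$.

The five bundles $\mathcal O,\mathcal R,\mathcal R^*,\mathcal Q,\mathcal Q^*$ are good, and this list is closed under duals. By (2), their modules of sections have projective dimension at most $g$.

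It remains to identify these modules. The variety $Z$ is the quotient of $\{(u,v):\operatorname{rk}u=m\}$ by $GL_m$, via $(u,v)\mapsto(\operatorname{im}u,uv)$. The omitted pairs have codimension $p-m+1\ge2$, so $\Gamma(\mathcal O)=k[u,v]^{GL_m}=S$. On $Z$, the matrix $X$ factors as
$$\mathcal O^q\xrightarrow{\ v\ }\mathcal R\xrightarrow{\ u\ }\mathcal O^p,$$
with $v$ generically onto and $u$ injective.

A section of $\mathcal R$ is the same as an invariant that is linear in an extra row $z$ of $u$. By the fundamental theorems, such an invariant is an $S$-combination of the entries of $zv$. So the columns of $v$ generate $\Gamma(\mathcal R)$, and $u$ identifies $\Gamma(\mathcal R)$ with $C$.

Likewise, a section of $\mathcal R^*$ is an invariant that is linear in an extra column of $v$. So the rows of $u$ generate $\Gamma(\mathcal R^*)$, and composition with $v$ identifies $\Gamma(\mathcal R^*)$ with $C'$.

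Finally, $H^1(Z,\mathcal R)=0$ gives $\Gamma(\mathcal Q)=S^p/C=M$. ∎

## 3. Specialising and differentiating

From now on $\varphi$ is determinantal, and $R$ is a $P$-algebra via $X\mapsto\varphi$. Thus $S\otimes_PR=A$ and $M\otimes_PR=M_\varphi$.

**Lemma 2.** *(a) The ring $A$ is Cohen–Macaulay. The $(m+1)$-minors of any lift of $\varphi$ over a local Artinian base define a flat deformation of $A$. The universal family over $\mathbb V$ is flat at $\varphi$.*

*(b) Let $L$ be a finite $S$-module that is locally free off $V(I_m(X))$. If $\operatorname{pd}_PL\le\ell\le\operatorname{ht}J$, then $\operatorname{depth}_J(L\otimes_PR)\ge\operatorname{ht}J-\ell$.*

*Proof.* (a) Let $F$ be the minimal resolution of $S$, multigraded by the rows and columns of $X$. It has length at most $g$, and the homology of $F\otimes_PR$ is supported in $V(I)$. By acyclicity, $F\otimes_PR$ resolves $A$. So $A$ is Cohen–Macaulay and $\operatorname{Tor}^P_{>0}(S,R)=0$.

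A lift of $\varphi$ over $T$ gives a complex $F\otimes_P(R\otimes_k T)$ of free $T$-modules whose reduction to $k$ is acyclic. Its $H_0$ is therefore flat, by the local flatness criterion. For $T=\mathcal O_{\mathbb V,\varphi}$, apply the same argument in each degree.

(b) By (a), $\operatorname{Tor}^P_{>0}(L,R)$ is supported in $V(J)$. Apply acyclicity to a resolution of $L$ tensored with $R$. ∎

Let $D\in R^{p\times q}$ and $\varepsilon^2=0$. By Lemma 2(a), the matrix $\varphi+\varepsilon D$ defines a first-order deformation of $R\to A$, that is, an element
$$d_\varphi(D)\in\operatorname{Hom}_R(I,A).$$
It sends each $(m+1)$-minor of $\varphi$ to the coefficient of $\varepsilon$ in the same minor of $\varphi+\varepsilon D$. The map $d_\varphi$ is $R$-linear. Invertible row and column operations preserve ideals of minors, so
$$d_\varphi(\alpha\varphi+\varphi\beta)=0\quad\text{for all square matrices }\alpha,\beta.\tag{3}$$

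Localise at a prime that contains $I$ but not $J$. Row and column operations bring $\varphi$ to block diagonal form $\operatorname{diag}(1_m,Y)$. The $g$ entries of $Y$ generate $I$, so they form a regular sequence and a basis of $I/I^2$. Apply the same operations to $D$, and let $D_{22}$ be its lower right block. Then $I_{m+1}(\varphi+\varepsilon D)$ is generated by the entries of $Y+\varepsilon D_{22}$. So locally
$$\varphi=\begin{pmatrix}1_m&0\\0&Y\end{pmatrix},\qquad d_\varphi(D):\ Y\longmapsto D_{22}\bmod I.\tag{4}$$

**Lemma 3.** *Assume $\operatorname{ht}J'\ge g+2$, and also $\operatorname{ht}J\ge g+3$ if $p>q$. Then $w\mapsto d_\varphi(0\,|\,w)$ induces an isomorphism*
$$M_\varphi(a_q)\longrightarrow\operatorname{Hom}_R(I/I',A).$$

*Proof.* Deforming the last column does not change the minors of $\psi$. Together with (3), this shows that the map is well defined.

Off $V(J')$ we can choose the pivots for (4) inside $\psi$. Then $I'$ is generated by the entries of $Y$ outside its last column. Both modules become $A^{p-m}$, and by (4) the map is the identity.

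The target embeds in a free $A$-module, so it has positive depth along $J'$. By the extension principle, it suffices to show that $\operatorname{depth}(M_\varphi)_{\mathfrak p}\ge2$ for every prime $\mathfrak p\supset J'$. If $\mathfrak p\supset J$, this follows from Lemmas 1 and 2(b), since $\operatorname{ht}J\ge\operatorname{pd}M+2$. Otherwise $(M_\varphi)_{\mathfrak p}$ is free over $A_{\mathfrak p}$, which has depth $\operatorname{ht}\mathfrak p-g\ge2$. ∎

The next lemma is the standard reduction to first order.

**Lemma 4.** *Property (D) holds if and only if $d_\varphi:\mathbb V\to\operatorname{Hom}_R(I,A)_0$ is onto. If it holds and $\dim A\ge2$, then the Hilbert scheme is smooth at $[A]$, and $\overline W$ is an irreducible component of dimension $\dim_k\operatorname{Hom}_R(I,A)_0$.*

*Proof.* Surjectivity is (D) for $T=k[\varepsilon]$. Conversely, assume surjectivity and induct on the length of $T$. Let $A_T$ be a graded deformation, and choose $0\ne\tau\in\mathfrak m_T$ with $\tau\mathfrak m_T=0$. By induction, some lift $\varphi_T$ defines $A_T$ modulo $\tau$. Then $A_T$ and the quotient defined by $\varphi_T$ are flat graded lifts of the same deformation over $T/(\tau)$. They therefore differ by an element of $\operatorname{Hom}_R(I,A)_0$ [Ha, Theorem 6.2]. Write this element as $d_\varphi(D)$. Then $\varphi_T+\tau D$ defines $A_T$.

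Now let $\dim A\ge2$. By semicontinuity and Lemma 2(a), the determinantal matrices form an open set $\mathbb V^\circ\subset\mathbb V$. They define a morphism $h:\mathbb V^\circ\to\operatorname{Hilb}(\mathbb P^n)$ with image $W$. Since $A$ has depth at least $2$, so does $\operatorname{Hom}_R(I,A)$. Hence the tangent space at $[A]$, which is $H^0$ of the normal sheaf, equals $\operatorname{Hom}_R(I,A)_0$. The differential of $h$ at $\varphi$ is $d_\varphi$.

Restrict $h$ to an affine subspace through $\varphi$ on which its differential is bijective. Then $\widehat{\mathcal O}_{\operatorname{Hilb},[A]}$ surjects onto a power series ring of the same embedding dimension, and so is isomorphic to it. Thus the Hilbert scheme is smooth at $[A]$, and $h$ is smooth at $\varphi$. In particular, the irreducible set $W$ contains a neighbourhood of $[A]$. ∎

## 4. Proof of Theorem A

Write elements of $\mathbb V$ as $(D\,|\,w)$, where $w$ is the last column. By the definition of $d$,
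$$\rho\,d_\varphi(D\,|\,w)=\pi\,d_\psi(D).\tag{5}$$

Let $\theta\in\operatorname{Hom}_R(I,A)_0$. Since $\gamma=0$ and $d_\psi$ is onto in degree $0$, we have $\rho\theta=\pi d_\psi(D)$ for some $D$. By (5), $\theta-d_\varphi(D\,|\,0)$ vanishes on $I'$. By Lemma 3, it equals $d_\varphi(0\,|\,w)$ for some $w$. Hence $\theta=d_\varphi(D\,|\,w)$. Lemma 4 now gives everything except the dimension formula.

By (5) and the surjectivity of $d_\psi$, we also have $\operatorname{im}\pi\subset\operatorname{im}\rho$. So $\rho$ and $\pi$ have the same image. By Lemma 4, their sources have dimensions $\dim W$ and $\dim W'$. Their kernels are $(M_\varphi)_{a_q}$, by Lemma 3, and $\operatorname{Hom}_R(I',I/I')_0$. Therefore
$$\dim W-\dim_k(M_\varphi)_{a_q}=\dim W'-\dim_k\operatorname{Hom}_R(I',I/I')_0 .\qquad∎$$

## 5. Proof of Theorem B

We repeat the argument of Lemma 3 with the whole matrix in place of one column. Put
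$$N=S^{p\times q}/\{\alpha X+X\beta\},\qquad N_\varphi=N\otimes_PR=A^{p\times q}/\{\alpha\varphi+\varphi\beta\},$$
where $\alpha$ and $\beta$ range over square matrices. The module $N$ is locally free of rank $g$ off $V(I_m(X))$.

**Lemma 5.** $\operatorname{pd}_PN\le g+e$.

*Proof.* By transposition we may assume $p\le q$. We use the notation of the proof of Lemma 1.

Every map $\mathcal R\to\mathcal Q$ on $Z$ lifts to a map $\mathcal R\to\mathcal O^p$, because $\mathcal R^*\otimes\mathcal R$ is good. The lift has the form $\alpha u$ with $\alpha\in S^{p\times p}$, because the rows of $u$ generate $\Gamma(\mathcal R^*)$. Composition with the generically surjective map $v$ therefore gives an exact sequence
$$0\to\Gamma(\mathcal R^*\otimes\mathcal Q)\to M^{\oplus q}\to N\to0 .$$

We have $\operatorname{pd}M\le g$, and $\mathcal R^*\otimes\mathcal Q$ is good. By (2), it remains to show that $H^i(Z,\mathcal R\otimes\mathcal Q^*\otimes\omega_Z)=0$ for $i\ge e$. If $p<q$, this bundle is good, since it has $\mu_m=q-p-1$ and $\nu_1=1$. If $p=q$, then $\omega_Z$ is trivial, and we use the exact sequence
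$$0\to\mathcal R\otimes\mathcal Q^*\to\mathcal R^{\oplus p}\to\mathcal R\otimes\mathcal R^*\to0,$$
whose last two terms are good. ∎

By (3), $d_\varphi$ induces a map $N_\varphi\to\operatorname{Hom}_R(I,A)$. By (4), this map is bijective off $V(J)$. Lemmas 2(b) and 5 and the extension principle show that it is

- injective if $\operatorname{ht}J\ge g+e+1$;
- bijective if $\operatorname{ht}J\ge g+e+2$.

The second statement and Lemma 4 prove (a).

For (b), take $\varphi$ general. By generic smoothness, $\dim W$ is the rank of $d_\varphi$ on $\mathbb V$. By (1) and the first statement, this rank is $\dim_k(N_\varphi)_0$. Since $I$ vanishes in the degrees $a_j-b_i$, we have
$$(N_\varphi)_0=\mathbb V/\{\alpha\varphi+\varphi\beta\}.$$
Here $\alpha$ and $\beta$ are degree $0$ endomorphisms of $\bigoplus R(-b_i)$ and $\bigoplus R(-a_j)$. So it suffices to show that $\alpha\varphi=\varphi\beta$ forces $\alpha$ and $\beta$ to be the same scalar. By transposition we may assume $p\le q$.

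Let $K$ be the cokernel of $\varphi$ over $R$. It is the module $M_\varphi$ for $m=p-1$, and it is invertible over $R/I_p(\varphi)$ off $V(I_{p-1}(\varphi))$. By (1) and Lemmas 1 and 2, both $K$ and $R/I_p(\varphi)$ have depth at least $2$ along $I_{p-1}(\varphi)$. The extension principle gives $\operatorname{End}K=R/I_p(\varphi)$.

Thus $\alpha$ acts on $K$ as a scalar, which we subtract from both $\alpha$ and $\beta$. Now the columns of $\alpha$ lie in $\operatorname{im}\varphi$ and have degrees $b_i<a_1$. Hence $\alpha=0$ and $\varphi\beta=0$.

Since $\operatorname{ht}I_p(\varphi)=q-p+1$, the Buchsbaum–Rim complex is exact [Ei, §A2.6]. In particular, the entries of any vector in $\ker\varphi$ lie in $I_p(\varphi)\subset I$. The entries of $\beta$ have degrees $a_j-a_i<a_j-b_1$, in which $I$ vanishes. So $\beta=0$. ∎

## 6. The zero-section theorem

The following is [KM, Theorem 4.3], where it is assumed that $\operatorname{depth}_{J'}B\ge2$.

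**Proposition 6.** *Let $\varphi=(\psi\,|\,f)$ and $\psi$ be determinantal, with $\operatorname{depth}_{J'}B\ge1$. Off $V(J')$, the module $M_\psi$ is locally free of rank $p-m$, and $f$ is a regular section of it. The sequence*
$$0\to B(-a_q)\xrightarrow{\ f\ }M_\psi\to\operatorname{coker}(\varphi\otimes B)\to0$$
*is exact, and evaluation at $f$ maps $\operatorname{Hom}_B(M_\psi,B)$ onto $I/I'$.*

*Proof.* Off $V(J')$, reduce $\varphi$ to $\operatorname{diag}(1_m,Y)$ with pivots in $\psi$. Then $M_\psi=B^{p-m}$, and the coordinates of $f$ are the last column of $Y$. They form a $B$-regular sequence or generate the unit ideal. So $f$ is regular there. The map $B(-a_q)\to M_\psi$ is injective off $V(J')$, hence injective, and the sequence is exact.

The module $\operatorname{Hom}_B(M_\psi,B)$ consists of the rows $\xi\in B^p$ with $\xi\psi=0$. Each $(m+1)$-minor involving $f$ equals $\xi f$, where $\xi$ is its row of cofactors along $f$, padded with zeros. These cofactor rows satisfy $\xi\psi=0$ over $B$. It suffices to show that they generate all solutions.

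Take $X$ generic of size $p\times(q-1)$. The proof of Lemma 1 identifies $C'$ with the part of $k[X,y]/I_{m+1}(X\,|\,y)$ that is linear in the extra column $y$; this identification holds for matrices of any shape. Thus $C'=S^p/(\text{cofactor rows})$, and
$$C'\otimes_PR=B^p/(\text{cofactor rows}).$$
The map $\xi\mapsto\xi\psi$ from this module to $B^{q-1}$ is injective off $V(J')$, because $C'\subset S^{q-1}$ splits locally off $V(I_m(X))$. Its source has positive depth along $J'$ by Lemmas 1 and 2(b). So it is injective, as required. ∎

## References

- [BLV] R.-O. Buchweitz, G. Leuschke, M. Van den Bergh, *Non-commutative desingularization of determinantal varieties, II: arbitrary minors*, arXiv:1106.1833.
- [Br] W. Bruns, *Generic maps and modules*, Compositio Math. 47 (1982), 171–193.
- [BV] W. Bruns, U. Vetter, *Determinantal Rings*, Lecture Notes in Math. 1327, Springer, 1988.
- [Ei] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.
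- [El] G. Ellingsrud, *Sur le schéma de Hilbert des variétés de codimension 2 dans $\mathbb P^e$ à cône de Cohen–Macaulay*, Ann. Sci. École Norm. Sup. 8 (1975), 423–431.
- [FF] D. Faenzi, M. L. Fania, *On the Hilbert scheme of varieties defined by maximal minors*, Math. Res. Lett. 21 (2014), 297–311.
- [FZ] A. Frühbis-Krüger, M. Zach, *Determinantal singularities*, arXiv:2106.04855.
- [Ha] R. Hartshorne, *Deformation Theory*, Springer, 2010.
- [HE] M. Hochster, J. A. Eagon, *Cohen–Macaulay rings, invariant theory, and the generic perfection of determinantal loci*, Amer. J. Math. 93 (1971), 1020–1058.
- [Kl] J. O. Kleppe, *Deformations of modules of maximal grade and the Hilbert scheme at determinantal schemes*, arXiv:1012.1976.
- [KM] J. O. Kleppe, R. M. Miró-Roig, *Deformation and unobstructedness of determinantal schemes*, arXiv:2007.12119.
- [KM09] J. O. Kleppe, R. M. Miró-Roig, *Ideals generated by submaximal minors*, Algebra Number Theory 3 (2009), 367–392.
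- [Sv] T. Svanes, *Coherent cohomology on Schubert subschemes of flag schemes and applications*, Adv. Math. 14 (1974), 369–453.
- [We] J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge University Press, 2003.
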